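# Short proofs for solution discovery for problems in P

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grobler et al. classified the complexity of reaching a spanning tree, a shortest path, a matching, or an $s$-$t$ cut from $k$ given tokens within $b$ moves. We give a simpler proof of their classification. For cuts, a direct recursion on $k$ replaces color coding, treewidth reduction, and Courcelle's theorem. For matchings, one reduction replaces two and gives W[1]-hardness already on 2-degenerate bipartite graphs. For shortest paths, one recurrence handles both parameters. One entry of the classification needs correction: Edge Cut Discovery under token jumping, stated to be W[1]-hard in $b$, is fixed-parameter tractable in $b$. We prove this and all other entries.

## 1 Introduction

A solution discovery problem, in the sense of Fellows et al. [6], asks how cheaply a given configuration can be repaired. There are $k$ tokens on the vertices or edges of a graph, and after at most $b$ moves they must form a solution to some base problem. Grobler, Maaz, Megow, Mouawad, Ramamoorthi, Schmand, and Siebertz [8] showed that this can be hard even when the base problem is easy. Their main result is a classification for spanning trees, shortest paths, matchings, and cuts under three kinds of moves.

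### 1.1 Our results

The six items below correspond to the six main results of [8].

**Theorem 1.1.** Consider the discovery problems for spanning trees, shortest paths, matchings, vertex cuts, and edge cuts.

1. Under token addition/removal, all five are in P.
2. Under token jumping, the two cut problems are NP-complete and the others are in P.
3. Under token sliding, the spanning tree problem is in P and the others are NP-complete.
4. For any selection problem $\Pi$, if Weighted Rainbow-$\Pi$ is FPT in $k$, then so is $\Pi$-Discovery under sliding.
5. All NP-complete problems in items 2 and 3 are FPT in $k$.
6. With parameter $b$ and under sliding, the shortest path problem is FPT, while the matching problem and both cut problems are W[1]-hard. The vertex cut problem is also W[1]-hard in $b$ under jumping.

All hardness results hold on 2-degenerate bipartite graphs.

There are three main simplifications.

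- **Cuts.** The algorithm of [8] combines color coding, treewidth reduction, and an optimization version of Courcelle's theorem. We slice the graph along small cuts until no slice can hold an entire solution, and then recurse with fewer tokens. The only subroutines are maximum flow and bipartite matching, and the running time is $k^{O(k^2)}n^{O(1)}$.
- **Matchings.** In [8], NP-hardness and W[1]-hardness need separate reductions, and the latter yields 3-degenerate graphs. We use one reduction, in which the budget forces every slide to go upward in a layered graph. Tractability in $k$ follows from a greedy rule, without first bounding $b$.
- **Shortest paths.** The algorithm for parameter $b$ is the algorithm for parameter $k$ with impossible states omitted. This replaces the analysis of good and bad levels in [8].

Theorem 1.1 omits one assertion of [8], the W[1]-hardness in $b$ of Edge Cut Discovery under jumping. That assertion is false unless FPT = W[1].

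**Theorem 1.2.** Edge Cut Discovery under token jumping is FPT in $b$.

The reason is a gap in the passage from vertex cuts to edge cuts, explained in Section 6.2. The other hardness claims for edge cuts are true, and we give new reductions for them. Also, item 1 must allow the final cut to have any size, as in the relaxed formulation of [8]; see Section 8.2.

### 1.2 Related work

Lemma 2.1, which turns token movement into an assignment problem, is known [3, 6]; see also Liu and Meng [11]. Our polynomial-time algorithms, the vertex cut reduction, and the proof of item 4 are streamlined versions of arguments in [8]. The side results of [8] on rainbow and red-blue problems are neither used nor reproved here.

The closest predecessor of our cut algorithm is the proof of the treewidth reduction theorem by Marx, O'Sullivan, and Razgon [15]. From it we take the idea of contracting the boundary of a slice into two terminals. They uncross minimum cuts and induct on the excess over the minimum. We instead use a maximal chain of disjoint cuts of size at most $k$, a form of the tight separator sequences of [12, 13], and induct on $k$. Other general tools for constrained cuts are randomized contractions [4] and flow augmentation [10]. We need neither.

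The greedy rule for matchings is a representative-set argument in the tradition of Monien [16]. A polynomial kernel for Matching Discovery appears in [9]. The path recurrence is the usual dynamic program over subsets, as in [1]. Path discovery with a separate movement graph is studied in [2]. Theorem 8.2 is closely related to the NP-hardness of bicriteria cuts [17].

### 1.3 Organization of the paper

Sections 3–6 treat the four base problems, mainly under sliding. Section 7 proves item 4. Section 8 completes the other two models and proves Theorem 1.2.

## 2 Preliminaries

**Graphs.** Graphs are finite, undirected, and simple unless stated otherwise. We write $n$ and $m$ for the numbers of vertices and edges of $G$, $[k]=\{1,\dots,k\}$, and $\delta(X)$ for the set of edges with exactly one end in $X$. A graph is *2-degenerate* if repeatedly deleting vertices of degree at most two empties it.

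Given distinct terminals $s,t$, a *vertex cut* is a subset of $V(G)\setminus\{s,t\}$ meeting all $s$-$t$ paths. An *edge cut* is a set of edges meeting all such paths. Cuts need not be minimal. A shortest $s$-$t$ path is identified with its vertex set.

**Solution discovery.** The solutions of a selection problem $\Pi$ are subsets of a universe $U$, which is $V(G)$ or $E(G)$. In $\Pi$-Discovery, tokens start on a set $S\subseteq U$ of size $k$, and we ask whether at most $b$ moves can turn $S$ into a solution. The three models allow the following moves.

- A *jump* takes a token to any unoccupied element.
- A *slide* takes a token to an adjacent unoccupied element. Edges are adjacent if they share an end.
- An *addition* or *removal* creates or deletes one token.

Let $d$ denote distance in the movement graph on $U$. This is $G$ or its line graph for sliding, and the complete graph for jumping.

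**Lemma 2.1.** Let $|S|=|T|$. Under sliding or jumping, the least number of moves from $S$ to $T$ is the minimum of $\sum_{x\in S}d(x,f(x))$ over all bijections $f:S\to T$.

*Proof.* Following the individual tokens gives the lower bound. For the upper bound, we induct on the cost of a bijection $f$ of finite cost. If $S\ne T$, choose $y\in T\setminus S$ and let $x=f^{-1}(y)$. Let $z$ be the last occupied element on a shortest path from $x$ to $y$. Move the token on $z$ to $y$ in $d(z,y)$ moves, and let $y$ be its target. If $z\ne x$, give $x$ the target $f(z)$. Since $d(x,f(z))\le d(x,z)+d(z,f(z))$, the cost drops by at least $d(z,y)$. ∎

So all our sliding and jumping problems are in NP. Moreover, they are special cases, with $I=S$ and $c=d$, of the following problem.

> **$\Pi$-Placement.** Given $G$, a set $I$ of $k$ tokens, and costs $c:I\times U\to\mathbb N\cup\{\infty\}$, minimize $\sum_{i\in I}c(i,x(i))$ over all injections $x:I\to U$ whose image is a solution. The value is $\infty$ if there is none.

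**Standard tools.** We use polynomial-time algorithms for maximum flow, weighted matching, and weighted matroid intersection [18]. The last finds a cheapest common independent set of prescribed size in two matroids with efficient independence tests.

The problem 3-Dimensional Matching is NP-hard [7]. Finding a clique of size $\kappa$ is NP-hard and W[1]-hard in $\kappa$. The same holds for Multicolored Clique, where $V(G)$ comes partitioned into independent sets $V_1,\dots,V_\kappa$ [5].

Only Sections 7 and 8 use the next fact. It follows by composing a perfect hash family with all permutations of the colors.

**Fact 2.2** ([1]). In time $\ell^{O(\ell)}|U|^{O(1)}$ one can list maps $U\to[\ell]$ such that, for any distinct $u_1,\dots,u_\ell\in U$, some listed map sends $u_i$ to $i$ for all $i$.

## 3 Spanning trees

**Theorem 3.1.** Spanning Tree Placement is solvable in polynomial time.

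*Proof.* We may assume $k=n-1$. Take as ground set the pairs $(i,e)\in I\times E(G)$ of finite cost. The sets of pairs with distinct tokens form a partition matroid. The sets whose edges are distinct and acyclic form the graphic matroid of a multigraph. Placements of finite cost are exactly the common independent sets of size $k$, so weighted matroid intersection applies. ∎

## 4 Shortest paths

We may assume $k=\operatorname{dist}(s,t)+1$. The *level* of a vertex is its distance from $s$.

**Theorem 4.1.** Shortest Path Discovery under sliding is NP-hard on 2-degenerate bipartite graphs.

*Proof.* An instance of 3-Dimensional Matching consists of triples in $[q]\times Y\times Z$, where $|Y|=|Z|=q$. It asks for $q$ disjoint triples. We may assume that every element occurs in a triple.

Build a *backbone* from vertices $a_i,a_i'$ for $i\in[q]$, edges $a_i'a_{i+1}$ for $i<q$, and a path $a_i\,y_\tau\,z_\tau\,a_i'$ for each triple $\tau=(i,y,z)$. For each $e\in Y\cup Z$, add a *hub* and join it to every copy $e_\tau$ by a new path of length $4q$. Set $s=a_1$, $t=a_q'$, and $b=2q\cdot4q$. Put tokens on the hubs and on all $a_i,a_i'$.

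The graph is bipartite because all copies of an element lie in the same class of the bipartite backbone. Deleting the interiors of the long paths and then the copies shows that it is 2-degenerate. Its shortest $s$-$t$ paths have length $4q-1$, lie in the backbone, and choose one triple for each $i$.

Given $q$ disjoint triples, send each hub token to the chosen copy of its element. This costs $b$.

Conversely, a hub is at distance $4q$ from its own copies and farther from the rest of the backbone. Within budget $b$, each of the $2q$ hub tokens must therefore end on a copy of its own element. The $q$ chosen triples then cover $Y\cup Z$, so they are disjoint. ∎

**Theorem 4.2.** Shortest Path Discovery under sliding is solvable in time $2^{\min(k,3b)}n^{O(1)}$.

*Proof.* For a vertex $v$ on level $j$ and a set $J$ of $j+1$ tokens, let $F(v,J)$ be the least cost of placing $J$ on a shortest $s$-$v$ path. Then $F(s,\{i\})=d(i,s)$ and
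$$F(v,J)=\min\bigl\{F(u,J\setminus\{i\})+d(i,v)\ :\ i\in J,\ u\text{ a neighbor of }v\text{ on level }j-1\bigr\}.$$
We accept if $F(t,S)\le b$. This takes time $2^kn^{O(1)}$.

In a solution with at most $b$ slides, consider the set $J$ of tokens that end on levels $0,\dots,j$. It contains every token starting on a level at most $j-b$, and none starting above level $j+b$. At most $3b$ tokens start on the $2b$ levels in between, since at most $b$ tokens move and at most one per level stays.

Hence we may reject if some such window contains more than $3b$ tokens. Otherwise, we evaluate the recurrence only on the at most $2^{3b}$ possible sets $J$ for each level, and treat all other entries as $\infty$. ∎

## 5 Matchings

### 5.1 Hardness on 2-degenerate bipartite graphs

**Theorem 5.1.** Matching Discovery under sliding is NP-hard and W[1]-hard in $b$ on 2-degenerate bipartite graphs.

*Proof.* We reduce from Multicolored Clique with $\kappa\ge2$. Let $E_{ij}=E_{ji}$ be the set of edges between $V_i$ and $V_j$, which we may assume nonempty. We build a graph $H$ in which each vertex has a height.

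**Selectors.** A *selector of order $r$ on a set $X$* consists of two vertices $p,q$ and, for each $x\in X$, a separate path
$$p=w_0,\ w_1,\ \dots,\ w_{4r-1}=q.$$
Each path zigzags between three consecutive heights. Its $r$ *valleys* $w_1,w_5,\dots,w_{4r-3}$ are lowest. The vertices of even index are in the middle. Its $r-1$ *peaks* $w_3,w_7,\dots,w_{4r-5}$ are highest, as is $q$. The edges of the path are alternately *new* and *old*, starting and ending with a new one. So every valley and every peak lies on one edge of each kind.

```
                w3              q
              .    \          .          dotted: new
    p       w2      w4      w6           solid:  old
      .    /          .    /
        w1              w5               (one path, r = 2)
```

**Construction.** The graph $H$ has the following parts.

- For each $i$, a *vertex selector* of order $\kappa$ on $V_i$, with heights $2,3,4$. The peaks on the path of $u$ are named $\alpha(u,j)$ for $j\ne i$.
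- For each $i<j$, an *edge selector* of order 2 on $E_{ij}$, with heights $5,6,7$. The valleys on the path of $e$ are named $\beta(e,i)$ and $\beta(e,j)$.
- For each ordered pair $i\ne j$ and each $e\in E_{ij}$ with end $u\in V_i$, an edge $\alpha(u,j)\beta(e,i)$, called a *link of type $(i,j)$*.
- For all $i,a\in[\kappa]$, a *source*. This is a four-vertex path with heights $1,0,1,0$. Its third vertex is joined to the $a$-th valley of every path in the $i$-th vertex selector.
- For each edge selector, a *sink*. This is an edge with ends of heights $8,9$. Its lower end is joined to all peaks of the selector.

Let $S$ consist of all old edges and the three edges of every source. Set $b=7\kappa^2-4\kappa$.

Adjacent vertices differ in height by one, so $H$ is bipartite. Deleting the inner path vertices of even index and then the valleys removes only vertices of degree at most two and leaves a forest. So $H$ is 2-degenerate.

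**Perfect matchings.** The leaves force every perfect matching to contain the sinks and the two outer edges of each source. In a selector, half of the vertices have middle height. These are pairwise nonadjacent and have no neighbors outside it, so the selector is matched internally. The edge covering $p$ then determines the rest: one *chosen* path uses its new edges, and all other paths use their old edges. Conversely, every choice of one path per selector gives a perfect matching.

Define the *level* of an edge as the height of its upper end. The links are exactly the edges of level 5. For any perfect matching $M$, the numbers of edges of $M$ and $S$ on a level differ only as follows.

| level | 1 | 4 | 7 | 9 |
|---|---|---|---|---|
| edges of $M$ minus edges of $S$ | $-\kappa^2$ | $\kappa$ | $\binom\kappa2$ | $\binom\kappa2$ |

The differences sum to zero. Hence the matchings of size $|S|$ are exactly the perfect matchings. Moreover, the total level of $M$ exceeds that of $S$ by $-\kappa^2+4\kappa+16\binom\kappa2=b$. A slide raises the total level by at most one. Therefore:

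> A sequence of slides from $S$ to a perfect matching has length at most $b$ if and only if every slide goes up one level.

**From a clique to a matching.** Choose the paths of the vertices and edges of the clique. Make the following moves, where all valleys and peaks are on chosen paths.

1. Move the middle token of each source to the new edge at the corresponding valley.
2. Move the token on the old edge at each valley to the next edge of the path.
3. Move the token on the old edge at each peak $\alpha(u,j)$ across the link to the new edge at $\beta(e,i)$. Here $u\in V_i$, and $e$ is the clique edge in $E_{ij}$.
4. Move the token on the old edge at the peak of each edge selector to the sink.

All these slides go up and enter unoccupied edges. The result is a perfect matching.

**From a matching to a clique.** Suppose upward slides reach the perfect matching that chooses $u_i\in V_i$ and $e_{ij}\in E_{ij}$. By the table, exactly $\kappa(\kappa-1)$ slides go from level 4 to level 5, that is, onto a link.

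For each ordered pair $i\ne j$, the old edge at $\alpha(u_i,j)$ must be vacated. Its token can only go onto a link at $\alpha(u_i,j)$, which has type $(i,j)$. This accounts for all slides onto links. So exactly one link of type $(i,j)$ is ever occupied, and it contains $\alpha(u_i,j)$.

The new edge at $\beta(e_{ij},i)$ must be entered from a link at $\beta(e_{ij},i)$, which also has type $(i,j)$. The two links thus coincide, and $u_i$ is an end of $e_{ij}$. As this holds for all $i\neq j$, the vertices $u_1,\dots,u_\kappa$ form a clique.

The reduction takes polynomial time and $b$ depends only on $\kappa$, so both claims follow. ∎

### 5.2 FPT for parameter $k$

**Theorem 5.2.** Matching Placement is solvable in time $k^{O(k)}$ times a polynomial in the input size.

*Proof.* Let $\Delta=2k-1$. For each token, build a list by scanning the edges in order of nondecreasing cost for that token. Skip an edge if one of its ends already lies on $\Delta$ listed edges, and list it otherwise. Stop if the list reaches $\Delta^2$ edges.

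Suppose an optimal placement puts a token on an edge $e$ outside its list. Let $X$ be the set of the $\Delta-1$ vertices covered by the other tokens. If $e$ was skipped because of its end $u$, then $u\notin X$, so one of the $\Delta$ earlier listed edges at $u$ avoids $X$. If the scan stopped before $e$, then $X$ meets at most $(\Delta-1)\Delta$ listed edges, so again an earlier listed edge avoids $X$.

In both cases, the token can use that edge at no greater cost. It therefore suffices to try the at most $\Delta^{2k}$ choices of one edge per list. ∎

## 6 Vertex/edge cuts

### 6.1 Hardness for vertex cuts

**Theorem 6.1.** Under both sliding and jumping, Vertex Cut Discovery is NP-hard and W[1]-hard in $b$ on 2-degenerate bipartite graphs.

*Proof.* Let $(G,\kappa)$ be an instance of Clique with $\kappa\ge4$, and put $r=\binom\kappa2-\kappa$. Create

- an edge $sx_v$ for each vertex $v$,
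- edges $x_uy_e$, $x_vy_e$, $y_ez_e$, $z_et$ for each edge $e=uv$, and
- a path $sp_it$ for each $i\in[r]$.

The vertices $s$, $t$, and $y_e$ form one class of a bipartition. Deleting the $p_i$, the $z_e$, and then the $y_e$ shows 2-degeneracy. Put tokens on all $z_e$. Set $b=\mu\binom\kappa2$, where $\mu=2$ for sliding and $\mu=1$ for jumping.

Given a $\kappa$-clique, use a cycle through it to assign a distinct incident clique edge to each clique vertex $v$. Send the token of that edge to $x_v$. Send the tokens of the other $r$ clique edges to the $p_i$. Each of these tokens travels distance $\mu$. The result is a cut, since $t$ can reach only the vertices $z_e,y_e$ of clique edges.

Conversely, let $C$ be a cut reachable within budget. It contains all $p_i$. Let $K=\{v:x_v\in C\}$ and $F=\{e:y_e,z_e\notin C\}$. Every edge of $F$ has both ends in $K$. Each $p_i$ and each $x_v$ is at distance at least $\mu$ from $S$, so $|K|\le\kappa$. Counting tokens gives $m\ge r+|K|+(m-|F|)$, and therefore
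$$\binom{|K|}2-|K|\ \ge\ |F|-|K|\ \ge\ \binom\kappa2-\kappa .$$
As $\kappa\ge4$, this forces $|K|=\kappa$ and $|F|=\binom\kappa2$. So $K$ is a clique. ∎

### 6.2 Hardness for edge cuts

In [8, Corollary 6.2], hardness for edge cuts is derived from a graph like the one above by putting the tokens on the edges at $s$ and $t$. However, a token on $sx_u$ does not block the vertex $x_u$. If a clique vertex $u$ has a neighbor $w$ outside the clique, then an unblocked path runs through $s,x_w,y_{wu},x_u,y_{uv},t$ for any other clique vertex $v$. We therefore use a different reduction.

**Theorem 6.2.** Edge Cut Discovery under sliding is NP-hard and W[1]-hard in $b$ on 2-degenerate bipartite graphs.

*Proof.* We reduce from Multicolored Clique with $\kappa\ge2$. Put $N=\kappa(\kappa-1)$ and $b=\kappa+3N$. The *core* has the following edges.

| level | edges | range |
|---|---|---|
| 0 | $s_ux_u$ | $u\in V(G)$ |
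| 1 | $x_ut_{u,j}$ | $u\in V(G)$, $j\in[\kappa]$ |
| 2 | $t_{u,j}y_e$ and $t_{v,i}y_e$ | $e=uv$ with $u\in V_i$, $v\in V_j$ |
| 3 | $y_es_{e,a}$ | $e\in E(G)$, $a\in[2]$ |
| 4 | $s_{e,a}s_*$ | $e\in E(G)$, $a\in[2]$ |
| 5 | $s_*t_h$ | $h\in[N]$ |

Tokens start on all edges of levels 1 and 3. Call the vertices named $s$ or $t$ with a subscript *anchors*. Add terminals $s,t$, and join each anchor to the terminal with the same letter by $b+1$ new paths. Give these paths length $b$ or $b+1$, whichever keeps the graph bipartite. Deleting their interiors, the $s_{e,a}$, and then the $y_e$ leaves a forest and shows 2-degeneracy.

Let $u_1,\dots,u_\kappa$ be a clique with $u_i\in V_i$. Slide the token on $x_{u_i}t_{u_i,j}$ to $s_{u_i}x_{u_i}$ if $j=i$, and to $t_{u_i,j}y_{u_iu_j}$ otherwise. Move the $N$ level-3 tokens of the clique edges to level 5. This takes $b$ slides. The result is $\delta(X)$, where $X$ consists of $s$, its anchors and their paths, the $x_u$ of non-clique vertices, and the $y_e$ of clique edges.

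Conversely, suppose at most $b$ slides produce a cut $C$. Every anchor keeps an unblocked path to its terminal. Hence $C$ contains

- all edges of level 5,
- at each $y_e$, both level-2 edges or both level-3 edges, and
- at each $x_u$, the level-0 edge or all level-1 edges.

Let $K=\{u:s_ux_u\in C\}$. Counting tokens gives $\kappa n+2m\ge N+2m+|K|+\kappa(n-|K|)$, so $|K|\ge\kappa$.

The added paths are too long to carry a token from one anchor to another, so no token can skip a level. At least $|K|$ slides enter level 0. The $N$ tokens ending on level 5 each enter levels 4 and 5. At least $N$ tokens from level 1 enter level 2, because $C$ has at least $N+2m$ edges on levels 2–5 and $S$ has only $2m$. These slides exhaust the budget. Thus $|K|=\kappa$, there are no other slides, and no edge of level 1 or 3 is ever refilled.

It follows that $N$ edges of level 3 end up empty. So for at least $N/2$ edges $e$, both level-2 edges at $y_e$ are in $C$. An edge $t_{u,j}y_e$ can only have been filled from $x_ut_{u,j}$. The latter stays empty, which forces $u\in K$. Hence $K$ spans $\binom\kappa2$ edges and is a clique. ∎

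### 6.3 FPT for parameter $k$

In this subsection, "cut" means vertex cut unless stated otherwise.

**Lemma 6.3.** Let $s,t$ lie in the same component of $G$, and let $k\ge0$. In polynomial time one can partition $V(G)$ into sets
$$Z_0=\{s\},\ D_1,\ Z_1,\ \dots,\ D_q,\ Z_q=\{t\},$$
where the $D_j$ may be empty, such that

1. every edge lies within some *slice* $Z_{j-1}\cup D_j\cup Z_j$,
2. $Z_1,\dots,Z_{q-1}$ are inclusion-minimal cuts of size at most $k$, and
3. no $D_j$ contains a cut of size at most $k$.

*Proof.* Start with $q=1$, which satisfies (1) and (2). Using maximum flow, test whether some $D_j$ contains a cut of size at most $k$. If so, let $Z\subseteq D_j$ be a smallest one. It is nonempty and inclusion-minimal.

Every $z\in Z_{j-1}$ is joined to $s$ by a path avoiding $D_j$. This is trivial for $j=1$. For $j>1$, minimality gives an $s$-$t$ path meeting $Z_{j-1}$ only in $z$, and by (1) its part before $z$ lies in the sets preceding $Z_{j-1}$. Symmetrically, every vertex of $Z_j$ is joined to $t$ by a path avoiding $D_j$.

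So the component $A$ of $s$ in $G-Z$ contains $Z_{j-1}$ and misses $Z_j$. Replace $D_j$ by the three sets $D_j\cap A$, $Z$, $D_j\setminus(A\cup Z)$. All edges leaving $A$ end in $Z$, so (1) and (2) are preserved. After at most $n$ such steps, (3) holds. ∎

**Theorem 6.4.** Vertex Cut Placement and Edge Cut Placement are solvable in time $k^{O(k^2)}$ times a polynomial in the input size. Hence both cut discovery problems are FPT in $k$ under sliding and under jumping.

*Proof.* The edge version reduces to the vertex version by subdividing all edges and giving the original vertices infinite cost. We solve the vertex version by recursion on $k$. If $s$ and $t$ lie in different components, it is a minimum-cost bipartite matching problem between $I$ and $V(G)\setminus\{s,t\}$. Otherwise, apply Lemma 6.3.

Encode a placement by labeling each occupied vertex with its token. The occupied vertices form a cut exactly when the other vertices can be labeled $L$ and $R$ so that $s$ gets $L$, $t$ gets $R$, and no edge joins $L$ to $R$. By (1), the edge condition can be checked slice by slice.

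For labelings $g$ of $Z_{j-1}$ and $h$ of $Z_j$, and for $J\subseteq I$, let $E_j(g,h,J)$ be the least cost of labeling $D_j$ so that

- each token of $J$ is used once and no other token is used, and
- no edge of the slice joins $L$ to $R$.

This is again an instance of Vertex Cut Placement. To obtain it, take the graph induced by the slice and delete the occupied vertices of $Z_{j-1}\cup Z_j$. Merge the vertices labeled $L$ into one new terminal and those labeled $R$ into another. If a label does not occur, its terminal is isolated. The token set is $J$, and the nonterminal vertices are those of $D_j$.

By (3), no placement puts all $k$ tokens into one $D_j$. So we need $E_j(g,h,J)$ only for $J\ne I$, and **these instances have fewer than $k$ tokens**. Compute them recursively.

The optimum is now the minimum of
$$\sum_{j=1}^{q-1}\operatorname{cost}(g_j)+\sum_{j=1}^qE_j(g_{j-1},g_j,J_j).$$
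Here $g_j$ ranges over labelings of $Z_j$ with $g_0(s)=L$ and $g_q(t)=R$, and $\operatorname{cost}(g_j)$ is the cost of the tokens that $g_j$ places. The $J_j$ range over proper subsets of $I$. Every token must occur exactly once among all the $g_j$ and $J_j$. A left-to-right dynamic program computes this minimum by remembering $g_j$ and the set of tokens used so far. It has at most $(k+2)^k2^k$ states for each $j$. For $k=0$ there are no recursive calls, and the minimum is correctly $\infty$.

Each slice causes at most $\gamma=(k+2)^{2k}2^k$ calls, and those with $D_j=\varnothing$ are answered directly. The $D_j$ are disjoint, so the instances at recursion depth $i$ have at most $\gamma^in$ nonterminal vertices in total. Each has at least one, and the depth is at most $k$. The time bound follows. ∎

## 7 Tractability via rainbow problems

In Weighted Rainbow-$\Pi$, the elements of $U$ have colors and weights. We ask for a solution of size $k$ and weight at most $b$ whose elements have distinct colors.

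**Theorem 7.1.** If Weighted Rainbow-$\Pi$ is FPT in $k$, then so is $\Pi$-Discovery under sliding.

*Proof.* Let $S=\{a_1,\dots,a_k\}$. For each coloring $\varphi:U\to[k]$ from Fact 2.2, solve the rainbow problem with weights
$$w(u)=\min\{b+1,\ d(a_{\varphi(u)},u)\}.$$
A rainbow solution of weight at most $b$ gives a placement of the same cost, by sending $a_i$ to its element of color $i$. Conversely, for a placement $a_i\mapsto u_i$ of cost at most $b$, some coloring has $\varphi(u_i)=i$ for all $i$. Under this coloring, $\{u_1,\dots,u_k\}$ is a rainbow solution of weight at most $b$. ∎

## 8 The jumping and addition/removal models

### 8.1 Token jumping

Reaching a set $T$ of size $k$ takes exactly $|T\setminus S|$ jumps.

**Proposition 8.1.** Under jumping, the discovery problems for spanning trees, shortest paths, and matchings are in P.

*Proof.* Give weight 0 to the elements of $S$ and weight 1 to all others. We need a lightest solution of size $k$. For trees, this is a minimum spanning tree. For paths, it is a lightest $s$-$t$ path using only edges directed from one level to the next. For matchings, reject if $2k>n$. Otherwise add $n-2k$ vertices, join each to all of $V(G)$ by edges of weight 0, and find a lightest perfect matching. Every perfect matching of this graph uses exactly $k$ original edges, and every matching of size $k$ in $G$ extends to one. ∎

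Vertex cuts were treated in Section 6. An instance of Edge Cut Discovery is a yes-instance exactly when some set $X$ with $s\in X$ and $t\notin X$ satisfies
$$|\delta(X)|\le k\quad\text{and}\quad|\delta(X)\setminus S|\le b.\tag{$*$}$$
Indeed, every edge cut contains some $\delta(X)$, and a set $\delta(X)$ of size at most $k$ can be filled up to size $k$ with edges of $S$.

**Theorem 8.2.** Edge Cut Discovery under jumping is NP-hard on 2-degenerate bipartite graphs.

*Proof.* Let $(G,\kappa)$ be an instance of Clique. Add terminals $s,t$ joined by $r=m+\kappa(\kappa-1)$ parallel edges. For each $v\in V(G)$, add one edge $sv$ and $\deg_G(v)+1$ parallel edges $vt$. Put tokens on $E(G)$ and on the edges $vt$, so that $k=n+3m$. Set $b=r+\kappa$.

If $K=V(G)\setminus X$ spans $e(K)$ edges of $G$, then
$$|\delta(X)\setminus S|=r+|K|,\qquad|\delta(X)|=r+n+2m-2e(K)=k+\kappa(\kappa-1)-2e(K).$$
So $(*)$ says that $K$ is a $\kappa$-clique. Finally, subdivide every edge once and put each token on one half of its edge. This preserves the answer and makes the graph simple, bipartite, and 2-degenerate. ∎

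The rest of this subsection proves the correction and is not needed for Theorem 1.1. We use the standard enumeration of important cuts, in the following form.

**Fact 8.3** ([14]; [5, Section 8.2]). Given a graph, a nonempty vertex set $W$, and a vertex $v\notin W$, one can list at most $4^b$ vertex sets disjoint from $W$ in time $4^bn^{O(1)}$, with the following property. Every connected set $Y\ni v$ that avoids $W$ and has $|\delta(Y)|\le b$ lies in a listed set $Y'$ with $|\delta(Y')|\le|\delta(Y)|$.

*Proof of Theorem 1.2.* Call the edges of $S$ red and the others blue. For a set $X$ with $s\in X$ and $t\notin X$, let $\lambda(X)$ count the blue edges in $\delta(X)$, and let $\rho(X)$ count the red edges outside $\delta(X)$. Then $(*)$ reads $\lambda(X)\le\min\{b,\rho(X)\}$.

Compute $X_0$ minimizing $\lambda$. Reject if $\lambda(X_0)>b$, and accept if $X_0$ satisfies $(*)$. Otherwise fewer than $2b$ edges are counted by $\lambda(X_0)$ or $\rho(X_0)$. Let $T$ consist of their ends together with $s,t$, and call all other edges *ordinary*. Ordinary red edges lie in $\delta(X_0)$, and we call their ends *ports*. Let $B$ be the spanning subgraph formed by the ordinary blue edges.

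Call $Y\subseteq V(G)\setminus\{s,t\}$ *good* if $X=X_0\triangle Y$ satisfies $(*)$. An ordinary edge is counted by $\lambda(X)$ or $\rho(X)$ exactly when it lies in $\delta(Y)$. The contribution of the other edges depends only on $Y\cap T$.

**Step 1: a normal form.** If a good set exists, then some good set lies within $X_0$, lies outside $X_0$, or contains fewer than $2b$ ports. Indeed, let $Y$ be good and suppose that $Y\cap X_0$ contains at least $b$ ports. These give $b$ distinct red edges with both ends outside $X\cap X_0$. Submodularity and the choice of $X_0$ yield
$$\lambda(X\cap X_0)\le\lambda(X)+\lambda(X_0)-\lambda(X\cup X_0)\le b\le\rho(X\cap X_0).$$
So $Y\cap X_0$ is good. Symmetrically, $Y\setminus X_0$ is good if it contains at least $b$ ports.

**Step 2: guessing.** Fix a good set $Y$ in normal form. Choose $b$ ordinary red edges in $\delta(Y)$, or all of them if there are fewer. Call them *witnesses*, and let $r$ be their number. We guess

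- the number $r$ and the set $Y\cap T$,
- a coloring of the red edges that gives the witnesses the colors $1,\dots,r$, and
- a set $W$ disjoint from $Y$ that contains $T\setminus Y$ and the end outside $Y$ of each witness.

For each guess, $b^{O(b)}n^{O(1)}$ candidates suffice. For the coloring, this is Fact 2.2. For $W$, if $Y$ lies on one side of $X_0$, add the whole other side to $T\setminus Y$. Otherwise, Fact 2.2 supplies a coloring of the ports that is injective on the at most $3b$ ports that lie in $Y$ or are outer ends of witnesses. Guess the colors of those outer ends, and add all ports of these colors to $T\setminus Y$.

Now define $O(b)$ *groups* of vertices. Each vertex of $Y\cap T$ forms a group by itself. For each $i\in[r]$, the vertices joined to $W$ by an ordinary red edge of color $i$ form a group. The set $Y$ meets every group. Any set $Y'$ that avoids $W$ and meets every group agrees with $Y$ on $T$ and has at least $r$ ordinary red edges in $\delta(Y')$. It is therefore good whenever $|\delta_B(Y')|\le|\delta_B(Y)|$.

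**Step 3: covering the groups.** Apply Fact 8.3 in $B$ to every $v\notin W$. For each set of groups, keep one listed set of smallest boundary among those meeting exactly these groups, if there is any. Test every union of kept sets for goodness. The number of unions is bounded by a function of $b$.

The components of $B[Y]$ have disjoint boundaries of total size $|\delta_B(Y)|\le b$. For each component, some kept set meets at least the same groups and has no larger boundary. The union of these kept sets is good by Step 2. So the algorithm finds a good set whenever one exists. ∎

### 8.2 Unrestricted token addition/removal

Reaching $T$ now takes $|S\triangle T|=|S|-|T|+2|T\setminus S|$ moves.

**Proposition 8.4.** Under addition/removal, all five discovery problems are in P.

*Proof.* For spanning trees, shortest paths, and matchings of prescribed size, $|T|$ is fixed. We minimize $|T\setminus S|$ as in Proposition 8.1. For matchings of arbitrary size, additions never help, so we keep a maximum matching within $S$. For cuts, removals never help, except that tokens on the vertices $s,t$ must be removed. We then add a minimum cut of the graph obtained by deleting the occupied elements. ∎

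If the final cut were required to have exactly $k$ elements, the problem would be the jumping problem with budget $\lfloor b/2\rfloor$, and hence NP-complete.

Theorem 1.1 now follows. Item 1 is Proposition 8.4. Item 2 follows from Proposition 8.1 and Theorems 6.1 and 8.2, and item 3 from Theorems 3.1, 4.1, 5.1, 6.1, and 6.2. Item 4 is Theorem 7.1. Item 5 follows from Theorems 4.2, 5.2, and 6.4, and item 6 from Theorems 4.2, 5.1, 6.1, and 6.2.

## Conclusion and future work

The algorithms for parameter $k$ work with arbitrary token-dependent costs, so they do not depend on the movement rule. For parameter $b$ the rule matters: Edge Cut Discovery is W[1]-hard under sliding and FPT under jumping. We leave open whether the factor $k^{O(k^2)}$ in Theorem 6.4 can be reduced to $2^{O(k)}$.
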